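\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\up}{{\wedge}}
\newcommand{\down}{{\vee}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Perv}{Perv}
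\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Isotropic Grassmannians and arc algebras by rigidity]{Perverse sheaves on isotropic Grassmannians and the type D arc algebra: a proof by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ehrig and Stroppel that the generalized Khovanov arc algebra $\D_k$ is a graded associative algebra whose modules are the Schubert constructible perverse sheaves on the isotropic Grassmannian of type ${\rm D}_k$ or ${\rm B}_{k-1}$. The arc algebra and the geometric algebra both arise from filtrations of one product of matrix algebras, and we show that any two filtrations of this kind are conjugate. No presentation of either algebra is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

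Fix $k\geq4$. Let $\Perv_k$ be the category of perverse sheaves with complex coefficients on the isotropic Grassmannian of type ${\rm D}_k$ which are constructible along the Schubert cells. Ehrig and Stroppel \cite{ES} proved that $\Perv_k$ is the module category of an algebra $\D_k$ defined by surgery on diagrams. This article gives a short proof of their theorem, including the associativity of $\D_k$.

In more detail, the simple objects of $\Perv_k$ are indexed by the set $\La$ of words of length $k$ in $\down,\up$ with an even number of $\up$'s. Each $\la\in\La$ has a cup diagram $\un\la$ with mirror image $\ov\la$, and $\D_k$ is the graded vector space with basis the oriented circle diagrams $\un\la\nu\ov\mu$. All definitions are recalled below. The following statement comprises \cite[Theorems A and 9.1]{ES}.

\begin{theoremA}
\begin{enumerate}[1.)]
\item The surgery product (Definition~\ref{def:product}) does not depend on the order of the surgeries, and it is associative. The algebra $\D_k$ is isomorphic to the endomorphism algebra of a minimal projective generator of $\Perv_k$, with $\un\la\la\ov\la$ corresponding to the summand indexed by $\la$. Thus
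$\D_k\text{-}\mathrm{mod}\simeq\Perv_k\simeq\cO_0^\p(\mathfrak{so}(2k))$, where $\p$ is parabolic of type ${\rm A}_{k-1}$.
\item The product respects the grading, and this grading is Koszul.
\item The quiver of $\Perv_k$ has vertices $\un\la$ for $\la\in\La$. For each cup of $\un\la$ there is one arrow in each direction between $\un\la$ and $\un\mu$, where $\mu$ arises from $\la$ by reversing the two labels on this cup. There are no other arrows.
\item The $(\la,\mu)$ entry of the graded Cartan matrix is $\sum_\nu q^{\deg(\un\la\nu\ov\mu)}$, summed over the orientations $\nu$ of $\un\la\ov\mu$.
\end{enumerate}
\end{theoremA}

\subsection{Outline of the proof}
Let $S$ be the semisimple algebra with one matrix block for each $\nu\in\La$, whose rows and columns are indexed by the cup diagrams that $\nu$ orients. The $(\la,\mu)$ entries of an element of $S$ form a function on the cube of orientations of $\un\la\ov\mu$. We filter these functions by their polynomial degree after division by a fixed nowhere vanishing function $g_{\la\mu}$. A family $(g_{\la\mu})$ for which this gives an algebra filtration will be called a \emph{frame}. There are three steps.
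\begin{enumerate}[i)]
\item All frames have the same associated graded algebra (Theorem~\ref{thm:rigid}).
\item The surgery product comes from a frame given by a closed formula (Theorem~\ref{thm:surgery}). This proves associativity, homogeneity and independence of the order at once.
\item Soergel bimodules give a frame whose associated graded algebra describes $\Perv_k$ (Theorem~\ref{thm:hecke}). By i) there is no need to compute this frame.
\end{enumerate}

\subsection{An explicit example}
The mechanism is already visible for $k=2$. The weight $\mu=\down\down$ orients both cup diagrams, while $\la=\up\up$ orients only its own. So $S=\mathrm{Mat}_2(\mC)\times\mC$. The off-diagonal matrix units $g_{\la\mu}$ and $g_{\mu\la}$ have degree $1$. The product $g_{\la\mu}g_{\mu\la}$ is a nonconstant function on $\{\la,\mu\}$ and survives in degree $2$. The product $g_{\mu\la}g_{\la\mu}$ is a constant on $\{\mu\}$ and does not. The associated graded algebra is therefore the five-dimensional algebra of the principal block of $\cO(\mathfrak{sl}_2)$.

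\subsection{Earlier work}
In \cite{ES}, associativity and homogeneity come from case analyses of surgeries and of pairs of surgeries. The isomorphism is found by checking the relations of Braden's presentation of $\Perv_k$ \cite{Braden}, after a classification of the diamonds in the quiver. Ehrig, Tubbenhauer and Wilbert \cite{ETW} gave a second proof of associativity, by embedding the arc algebra in an algebra of foams. The work closest to ours is that of Mills \cite{MillsI,MillsII}. He derives a quadratic presentation of the basic algebra of the anti-spherical Hecke category, building on \cite{BDHN}, and then verifies its relations in $\D_k$. Grimont \cite{Grimont} obtains a presentation of $\D_k$ from its Koszulity. Our argument replaces the presentations and their verification by the rigidity theorem. It does not give the explicit formulas on generators found in \cite{ES,MillsII}, nor the more general coefficients of \cite{MillsII}.

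Several ingredients are borrowed. The diagrams, their closures and the parent of a cup come from \cite{ES,Braden}, and moving dots to a wall is a form of the unfolding in \cite{LS}. The Kazhdan--Lusztig basis in Lemma~\ref{lem:KL} was computed in this form in \cite{LS}. Our semisimple lift of surgery is modelled on Lee's deformation of Khovanov homology \cite{Lee}, and the sign $h$ below is the checkerboard sign used with it in \cite{Ras}. The study of category $\cO$ through generically semisimple deformations goes back to Soergel \cite{S90}; see \cite{BLPPW} for the parabolic case.

We use no result of \cite{ES}. The results quoted for Theorem~A are stated in Section~\ref{sec:quoted}, and they hold for every Weyl group and every parabolic subgroup. One sign in the surgery rule as printed in the arXiv version of \cite{ES} has to be corrected; see Remark~\ref{rem:sign}.

\section{Weights and cup diagrams}

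\subsection{Orientations}
We identify $\down$ with $1$ and $\up$ with $-1$. Elements of $\La$ are called \emph{weights}, and $x_i$ is the function $\nu\mapsto\nu_i$. Put $\ell(\nu)=\sum_{\nu_i=\up}(i-1)$.

The \emph{cup diagram} $\un\la$ is a noncrossing diagram below a row of vertices $1,\dots,k$ labelled by $\la$. First join neighbouring pairs $\down\up$ by undotted cups for as long as possible, ignoring vertices already joined. The remaining labels read $\up\cdots\up\down\cdots\down$. Join these $\up$'s in consecutive pairs from the left by dotted cups. Attach a dotted ray to a leftover $\up$ and an undotted ray to each remaining $\down$. Note the following.
\begin{itemize}
\item A dotted arc is not nested in a cup and has no ray to its left.
\item The ends of a cup have opposite parity. The $a$-th ray from the left is at a position congruent to $a$ modulo $2$.
\end{itemize}

A weight $\nu$ \emph{orients} an undotted cup $(i,j)$ if $\nu_i=-\nu_j$, and a dotted one if $\nu_i=\nu_j$. It orients an undotted ray if its label there is $\down$, and a dotted ray if its label there is $\up$. Let $O(\la)$ be the set of weights orienting all arcs of $\un\la$, and write $O(\la,\mu,\dots)=O(\la)\cap O(\mu)\cap\cdots$.

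For a cup $\ga=(i,j)$ with $i<j$ put $\nu_\ga=\nu_j$ and $x_\ga=x_j$. The cup is \emph{clockwise} if $\nu_\ga=1$, and $\deg(\un\la\nu)$ is the number of clockwise cups. The set $O(\la)$ is a cube with coordinates $x_\ga$, and $\la$ is its only point of degree $0$. The points of degree $1$ are the weights $\la^\ga$ obtained from $\la$ by reversing both labels on a cup $\ga$. Such a reversal lowers $\ell$, so
\begin{equation}\label{eq:length}
\ell(\nu)<\ell(\la)\qquad\text{for all }\nu\in O(\la)\setminus\{\la\}.
\end{equation}

\subsection{Reversing a cup}
The \emph{closure} of a weight is obtained by appending $k$ labels $\up$. In its cup diagram the rays have become cups with the same decorations, and the unused new vertices are joined in consecutive pairs by dotted cups. A weight $\nu$ orients $\un\la$ if and only if its closure orients the closure of $\un\la$. All new cups are then anticlockwise, so the degree is unchanged.

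The \emph{parent} $\ga'$ of a cup $\ga$ of $\un\la$ is the smallest cup of the closure containing $\ga$. If there is none, it is the first dotted cup of the closure to the right of $\ga$. One exists, because $\un\la$ has at most $k-2$ rays. The right end of $\ga'$ lies to the right of $\ga$. If $\ga'$ is a new cup, then $x_{\ga'}$ means the constant $-1$.

\begin{lemma}\label{lem:flip}
Let $\ga$ be a cup of $\un\la$ and $\mu=\la^\ga$. Then
\[
O(\la,\mu)=\{\nu\in O(\la)\mid\nu_\ga=-\nu_{\ga'}\}=\{\nu\in O(\mu)\mid\nu\text{ orients }\ga\},
\]
and $\deg(\un\mu\nu)=\deg(\un\la\nu)-\nu_\ga$ for $\nu$ in this set.
\end{lemma}

\begin{proof}
Pass to closures, and write $\ga=(i,j)$ and $\ga'=(a,b)$. Record a cup by the equation that it imposes on $\nu$. The construction of cup diagrams shows that $\un\mu$ arises from $\un\la$ by replacing $\ga,\ga'$ with two other cups as follows, where $\epsilon=\pm1$:
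\[
\begin{array}{c|cc|cc}
&\ga&\ga'&\multicolumn{2}{c}{\text{cups of }\un\mu}\\\hline
a<i<j<b&\nu_i=-\nu_j&\nu_a=\epsilon\nu_b&\nu_a=\epsilon\nu_i&\nu_j=-\nu_b\\
i<j<a<b&\nu_i=\epsilon\nu_j&\nu_a=\nu_b&\nu_j=-\nu_a&\nu_i=-\epsilon\nu_b
\end{array}
\]
In each row any three equations imply the fourth. Given the first two, the others say that $\nu_j=-\nu_b$. Finally, the right end $j$ is replaced by $i$ in the first row and by $a$ in the second, and this vertex has label $-\nu_j$.
\end{proof}

\begin{corollary}\label{cor:flip}
Let $\la\in\La$.
\begin{enumerate}[1.)]
\item There is a weight lying in $O(\la,\la^\ga)$ for all cups $\ga$ of $\un\la$ simultaneously.
\item If $\nu\in O(\la)\setminus\{\la\}$, then for some $\mu=\la^\ga$ we have $\nu\in O(\mu)$ and $\deg(\un\mu\nu)=\deg(\un\la\nu)-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1.), go through the right ends from right to left and orient each cup oppositely to its parent. For 2.), take the clockwise cup whose right end is furthest to the right. Its parent is anticlockwise.
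\end{proof}

\section{The graded vector space $\D_k$}

\subsection{Circle diagrams and stacked diagrams}
The \emph{circle diagram} $\un\la\ov\mu$ is formed by putting the mirror image of $\un\mu$ on top of $\un\la$. Its set of orientations is $O(\la,\mu)$. The space $\D_k$ has as basis the symbols $\un\la\nu\ov\mu$ with $\nu\in O(\la,\mu)$, of degree $\deg(\un\la\nu)+\deg(\un\mu\nu)$. If $O(\la,\mu)\neq\emptyset$, let $m_{\la\mu}=m_{\mu\la}$ be the least of these degrees. It is $0$ exactly when $\la=\mu$, and it is $1$ when $\mu=\la^\ga$.

Given $\la,\mu,\ka$, put $\un\mu\ov\ka$ above $\un\la\ov\mu$. \emph{Stitch} the rays of $\ov\mu$ to those of $\un\mu$, so that they form vertical segments, and erase the dots on them. Call the result $D_0$. A \emph{surgery at $(i,j)$} replaces a cup $(i,j)$ of the middle part and its mirror image by two undotted vertical segments. It is allowed if no remaining middle cup contains $(i,j)$ and no remaining dotted middle cup lies to its right. After all middle cups have been removed we have $\un\la\ov\ka$ with its row of vertices doubled.

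By a \emph{diagram} we mean a circle diagram or one of these stacked diagrams. An orientation of a stacked diagram is a labelling of both rows which orients all cups, caps and rays and agrees at the two ends of each vertical segment. Let $O(D)$ be the set of orientations of $D$. The components of $D$ are circles and lines. A line is \emph{propagating} if it joins the top to the bottom, and $p(D)$ is the number of such lines. A line has at most one orientation, and a circle has either none or two opposite ones. So $O(D)$ is empty or a cube with one coordinate for each circle.

\subsection{Moving the dots to a wall}
Draw an oriented diagram in a rectangle, with the rays ending on the top and bottom sides, and call the left side the \emph{wall}. Dotted arcs are not nested and have no ray or vertical segment to their left. We can therefore pull all dots horizontally onto the wall without creating crossings. The dots cut the components into \emph{strands}. The labels, read as arrows, direct the strands. Each dot is a source or a sink, and both ends of every line point downwards.

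For a vertex at position $j$ with label $\nu_j$ put
\[
h=(-1)^j\nu_j .
\]
This sign is the same at all vertices of a strand, since the ends of an undotted cup or cap have opposite labels and opposite parities. Call a vertex of a circle $C$, or a point on a vertical segment of $C$, \emph{exposed} if the horizontal half-line to its right misses $C$. For example, rightmost vertices are exposed.

\begin{lemma}\label{lem:planar}
Let $D$ be an oriented diagram.
\begin{enumerate}[1.)]
\item Each circle $C$ has an \emph{outer} strand, which separates the rest of $C$ from the top, right and bottom sides. It contains all exposed points and runs through them in the same direction $\nu_C\in\{\down,\up\}$.
\item The sum of $\nu_\ga$ over all cups and caps $\ga$ of $C$ is $2\nu_C$.
\item On the bottom side, and likewise on the top, the last $p(D)$ rays are the ends of the propagating lines. The other rays are joined by lines in consecutive pairs. No propagating line other than the leftmost one has a dot.
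\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ has no dots, then it is its own outer strand, and 1.) and 2.) are the usual facts about a simple closed curve. Otherwise let $d_1,\dots,d_{2a}$ be its dots from top to bottom. The strands do not cross and form a single cycle. Hence they join $d_1d_2,\dots,d_{2a-1}d_{2a}$ and $d_1d_{2a}$. The last one is the outer strand; for $a=1$ take the one further from the wall. Together with a piece of the wall it forms a simple closed curve whose exterior lies immediately to the right of each exposed point. This gives 1.).

For 2.), measure the clockwise turning of the strands in units of $\pi$. A cup or cap $\ga$ contributes $\nu_\ga$, in two equal halves if it is dotted. A whole strand contributes $1$ if it runs from its upper dot to its lower dot, and $-1$ otherwise. Sources and sinks alternate along the wall. So the outer strand contributes $\nu_C$, and the other $2a-1$ strands contribute $\nu_C,-\nu_C,\dots,\nu_C$.

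For 3.), a line with both ends on the same side must reverse its direction, so it touches the wall. It can therefore neither be enclosed by another such line nor lie to the right of a propagating line. Similarly, a line to the right of a propagating line cannot reach the wall.
\end{proof}

We call $C$ \emph{clockwise} if $\nu_C=\down=1$, and write $h_C$ for the value of $h$ on its outer strand.

\begin{prop}\label{prop:degree}
Suppose that $\un\la\ov\mu$ is orientable, with $c$ circles and $p$ propagating lines. Then $m_{\la\mu}=\frac{k-p}2-c$, and
\[
\deg(\un\la\nu\ov\mu)=m_{\la\mu}+2\,\#\{\text{clockwise circles}\}.
\]
\end{prop}

\begin{proof}
Pass to closures. By Lemma~\ref{lem:planar}, the first $p$ new vertices lie on $p$ new circles, one for each propagating line. The other new vertices lie in consecutive pairs on $\frac{k-p}2$ further new circles. All new circles are anticlockwise. The closure has $k$ cups, $k$ caps and no lines. Hence the degree is
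\[
\sum_\ga\frac{1+\nu_\ga}2=k-\frac{k+p}2+\sum_C\nu_C ,
\]
where $C$ runs over the circles of $\un\la\ov\mu$.
\end{proof}

\subsection{Functions on orientations}
Let $D$ be a diagram. The labels $x_v$ at the vertices $v$ are functions on $O(D)$, and so are the coordinates $x_C\colon\nu\mapsto\nu_C$. Each $x_v$ is constant or equal to some $\pm x_C$. The \emph{degree} of a function on $O(D)$ is the least degree of a polynomial in the $x_v$ representing it. The squarefree monomials in the $x_C$ form a basis adapted to this filtration.

Let $\cM(D)$ be the associated graded ring, and let $X_v,X_C$ be the classes of $x_v,x_C$ in degree one. Then $\cM(D)=0$ if $D$ is not orientable, and $\cM(D)=\mC[X_C]/(X_C^2)$ otherwise. We have $X_v=0$ on lines, $X_v=-X_w$ along an undotted cup or cap, and $X_v=X_w$ along a dotted one or a vertical segment. This is the ring used in \cite[\S5.5]{ES}. As there, we identify an orientation of $D$ with the monomial $\prod_{C\text{ clockwise}}X_C$. In particular $\D_k=\bigoplus_{\la,\mu}\cM(\un\la\ov\mu)$.

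\section{Frames and their rigidity}

Let $S_{\la\mu}$ be the space of functions $\La\to\mC$ vanishing outside $O(\la,\mu)$. Make $S=\bigoplus_{\la,\mu}S_{\la\mu}$ an algebra by pointwise multiplication $S_{\la\mu}\times S_{\mu\ka}\to S_{\la\ka}$, all other products being zero. This is the product of matrix algebras from the introduction. Let $e_\la\in S_{\la\la}$ be the indicator function of $O(\la)$. We write $f\sim f'$ if $f$ is a nonzero scalar multiple of $f'$.

\begin{definition}
A \emph{frame} is a family of functions $g_{\la\mu}\in S_{\la\mu}$, with $g_{\la\mu}$ nowhere zero on $O(\la,\mu)$, such that whenever $O(\la,\mu,\ka)\neq\emptyset$ we have
\begin{equation}\label{eq:frame}
g_{\la\mu}g_{\mu\ka}=f\,g_{\la\ka}\qquad\text{with}\qquad 2\deg f\leq m_{\la\mu}+m_{\mu\ka}-m_{\la\ka}.
\end{equation}
\end{definition}

Taking $\la=\mu=\ka$ shows that $g_{\la\la}\sim e_\la$. By \eqref{eq:frame}, the subspaces
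\[
F_dS=\bigoplus_{\la,\mu}\{fg_{\la\mu}\mid m_{\la\mu}+2\deg f\leq d\}
\]
form an algebra filtration. We denote the associated graded algebra by $\gr_gS$. By Proposition~\ref{prop:degree} there is an isomorphism of graded vector spaces
\begin{equation}\label{eq:ident}
\D_k\longrightarrow\gr_gS,\qquad\un\la\nu\ov\mu\longmapsto\text{the class of }\;g_{\la\mu}\prod_{C\text{ clockwise}}x_C .
\end{equation}

\begin{lemma}\label{lem:frame}
Let $g$ be a frame.
\begin{enumerate}[1.)]
\item If $\mu=\la^\ga$, then $g_{\la\mu}g_{\mu\la}\sim x_\ga-x_{\ga'}$ on $O(\la)$.
\item If $m_{\la\mu}=1$, $O(\la,\mu,\ka)\neq\emptyset$ and $m_{\mu\ka}\leq m_{\la\ka}$, then $g_{\la\mu}g_{\mu\ka}\sim g_{\la\ka}$ and $g_{\ka\mu}g_{\mu\la}\sim g_{\ka\la}$.
\item If the minimum $m_{\la\ka}$ is attained at a weight $\nu\neq\la$, then 2.) applies to some $\mu=\la^\ga$ with $m_{\mu\ka}=m_{\la\ka}-1$. The choice of $\ga$ does not depend on $g$.
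\end{enumerate}
\end{lemma}

\begin{proof}
In 1.) the product is a nonzero function of degree at most $1$ on the cube $O(\la)$. By Lemma~\ref{lem:flip} it vanishes where $x_\ga=x_{\ga'}$, and this determines it up to a scalar. In 2.) the function $f$ of \eqref{eq:frame} is nonzero and $2\deg f\leq1$, so $f$ is constant. For 3.), Corollary~\ref{cor:flip} gives $\mu=\la^\ga$ with $\nu\in O(\la,\mu,\ka)$ and $m_{\mu\ka}\leq m_{\la\ka}-1$. Equality holds by \eqref{eq:frame}.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
For any two frames $g,g'$ there is an isomorphism of graded algebras $\gr_gS\cong\gr_{g'}S$ fixing each $e_\la$.
\end{theorem}

\begin{proof}
Given nowhere vanishing functions $b_\la$ on $\La$, multiplication by $b_\la b_\mu^{-1}$ on $S_{\la\mu}$ is an automorphism of $S$. It fixes each $e_\la$ and takes frames to frames. We call it a conjugation. It suffices to conjugate $g'$ so that each ratio $r_{\la\mu}=g'_{\la\mu}/g_{\la\mu}$ is constant on $O(\la,\mu)$, for then the two filtrations agree.

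For $\mu=\la^\ga$ and any $\ka$ we have
\begin{equation}\label{eq:ratio}
r_{\la\mu}r_{\mu\la}\sim1\ \text{ on }O(\la,\mu),\qquad r_{\la\mu}r_{\mu\ka}\sim r_{\la\ka}\ \text{ on }O(\la,\mu,\ka).
\end{equation}
The first relation follows from part 1.) of Lemma~\ref{lem:frame}. The second follows from part 2.) if $m_{\mu\ka}\leq m_{\la\ka}$. Otherwise part 2.) gives $r_{\mu\la}r_{\la\ka}\sim r_{\mu\ka}$, and we combine this with the first relation.

List the weights in order of increasing $\ell$. Fix $\la$, and assume that $r_{\mu\ka}$ is constant whenever $\mu$ and $\ka$ both precede $\la$. By \eqref{eq:length} all $\la^\ga$ precede $\la$. So for any two cups $\ga,\delta$ of $\un\la$, \eqref{eq:ratio} gives
\[
r_{\la\la^\ga}\sim r_{\la\la^\delta}\quad\text{on }O(\la,\la^\ga,\la^\delta).
\]
By Corollary~\ref{cor:flip} all these sets have a point $\nu^*$ in common. Hence the functions $r_{\la\la^\ga}/r_{\la\la^\ga}(\nu^*)$ agree on overlaps. Extend them to a single nowhere vanishing function $b$ on $\La$, and conjugate $g'$ with $b_\la=b^{-1}$ and $b_\ka=1$ for $\ka\neq\la$. The earlier ratios are unchanged. Now each $r_{\la\la^\ga}$ is constant, and so is each $r_{\la^\ga\la}$ by \eqref{eq:ratio}.

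Let $\ka$ precede $\la$, with $O(\la,\ka)\neq\emptyset$. Then $\la\notin O(\ka)$ by \eqref{eq:length}. So part 3.) of Lemma~\ref{lem:frame} gives $\mu=\la^\ga$ with $r_{\la\ka}\sim r_{\la\mu}r_{\mu\ka}$ and $r_{\ka\la}\sim r_{\ka\mu}r_{\mu\la}$ on all of $O(\la,\ka)$. These ratios are therefore constant. Since $r_{\la\la}$ is constant too, the induction continues.
\end{proof}

\begin{corollary}\label{cor:gen}
The algebra $\gr_gS$ is generated in degrees $0$ and $1$, and it is isomorphic to its opposite by a graded map fixing each $e_\la$.
\end{corollary}

\begin{proof}
If $\la\neq\ka$, a weight attaining $m_{\la\ka}$ differs from $\la$ or from $\ka$. So part 3.) of Lemma~\ref{lem:frame} and induction on $m_{\la\ka}$ show that the class of $g_{\la\ka}$ is a product of elements of degree $1$. Part 1.) gives the classes of $(x_\ga-x_{\ga'})e_\la$ in degree $2$. Working from right to left we get those of all $x_\ga e_\la$, and these elements together generate. For the last claim, apply Theorem~\ref{thm:rigid} to $g$ and the transposed frame $g'_{\la\mu}=g_{\mu\la}$.
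\end{proof}

\section{The surgery product}

\subsection{The multiplication rule}
A surgery $D\to D'$ is a \emph{merge} or a \emph{split} if it lowers or raises the number of components. In that case at least one of the two components being merged, or being created, is a circle. By planarity any other surgery turns two lines into two lines, and it is called a \emph{reconnect}. We state the rule of \cite{ES} in its polynomial form \cite[\S\S5.5, 6.1, 6.2]{ES}.

\begin{definition}\label{def:product}
The product of $\cM(\un\la\ov\mu)$ with $\cM(\un{\mu'}\ov\ka)$ is zero if $\mu\neq\mu'$. For $\mu=\mu'$ it is the composite of the following maps, along any allowed sequence of surgeries leading from $D_0$ to $\un\la\ov\ka$.
\begin{itemize}
\item \textbf{Stitch:} $f\otimes f'\mapsto ff'\prod_C(-X_C)\in\cM(D_0)$, where $C$ runs over the circles created by stitching.
\item \textbf{Merge:} $f\mapsto f$.
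\item \textbf{Split} at $(i,j)$: $f\mapsto(-1)^i(X_j-X_i)f$ if the cup is undotted, and $f\mapsto(-1)^i(X_j+X_i)f$ if it is dotted.
\item \textbf{Reconnect:} $f\mapsto f$ if both lines of $D$ are propagating and $O(D)=O(D')$, and $f\mapsto0$ otherwise.
\end{itemize}
\end{definition}

To write down the corresponding frame, fix square roots $\phi(h)=\sqrt{-2h}$ for $h=\pm1$, and fix $\zeta$ with $\zeta^2=\phi(1)$. For an oriented diagram $D$ put
\[
\omega(D)=\zeta^{p(D)}\prod_{\text{circles }C}\phi(h_C).
\]
For $D=\un\la\ov\mu$ this defines a function $\omega_{\la\mu}$ on $O(\la,\mu)$.

\begin{theorem}\label{thm:surgery}
The functions $g_{\la\mu}=\omega_{\mu\mu}/\omega_{\la\mu}$ on $O(\la,\mu)$ form a frame. For every allowed order of the surgeries, \eqref{eq:ident} identifies the product of Definition~\ref{def:product} with the product of $\gr_gS$.
\end{theorem}

The proof follows two lemmas. Fix $\la,\mu,\ka$ and a sequence of surgeries. Let $r$ be the number of rays of $\un\mu$ and $n$ the number of circles created by stitching. Call a surgery \emph{raising} if it is a split, or a reconnect of two lines which are not both propagating. Write $h_j=(-1)^jx_j$.

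\subsection{Lifting the rule to functions}
Suppose that $\un\la\ov\mu$ and $\un\mu\ov\ka$ are oriented, with $p_1$ and $p_2$ propagating lines. By Lemma~\ref{lem:planar}, the lower diagram joins the first $r-p_1$ rays of $\mu$ in consecutive pairs, and the upper diagram does the same with the first $r-p_2$. Hence
\begin{equation}\label{eq:stitch}
2n=r-\max(p_1,p_2),\qquad p(D_0)=\min(p_1,p_2).
\end{equation}
The $a$-th new circle $C$ contains just two vertical segments, coming from the rays numbered $2a-1$ and $2a$. The midpoint of the second one is exposed, its position is even, and its label is $\down$. Therefore
\begin{equation}\label{eq:newcircle}
\nu_C=h_C=1\qquad\text{for every circle $C$ created by stitching.}
\end{equation}

We lift stitching to functions by sending $f\otimes f'$ to the function equal to $(-2)^nff'$ on $O(\la,\mu)\times O(\mu,\ka)$ and to zero on the rest of $O(D_0)$. We lift a surgery $D\to D'$ at $(i,j)$ by restricting to $O(D)\cap O(D')$, multiplying by $-2h_j$ if the surgery is raising, and extending by zero to $O(D')$.

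\begin{lemma}\label{lem:lift}
The lift of stitching increases degrees by at most $n$. The lift of a raising surgery increases them by at most $1$, and the lift of any other surgery does not increase them. With these shifts, the induced maps on the rings $\cM$ are those of Definition~\ref{def:product}.
\end{lemma}

\begin{proof}
We may assume that source and target are nonzero. By \eqref{eq:newcircle}, $O(\la,\mu)\times O(\mu,\ka)$ is the subset of $O(D_0)$ where $x_C=1$ for all new circles $C$. So the lift of stitching is $f\otimes f'\mapsto ff'\prod_C(-1-x_C)$.

In a merge, the cup or the cap lies on a circle of $D$, and the rest of this circle is a path in $D'$. As $D$ is orientable, the path imposes the same relation on its two end labels as the cup does. Hence $O(D')\subseteq O(D)$, and the lift is restriction of polynomials.

In a split, one of the new segments lies on a circle of $D'$, and the same argument gives $O(D)\subseteq O(D')$. Thus $O(D)$ is the subset of $O(D')$ where the cup is oriented. Take the upper sign for an undotted cup and the lower sign for a dotted one. Then $(-1)^i(x_j\mp x_i)$ equals $-2h_j$ on $O(D)$ and vanishes on the rest of $O(D')$. So the lift is multiplication by this linear form.

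In a reconnect the circles are unchanged and each line has only one orientation. So $O(D)$ and $O(D')$ are equal or disjoint, and $h_j$ is constant on them. If they are disjoint, the lift is zero. If they are equal, it is the identity in the non-raising case. In the raising case it is a scalar, which induces zero because of the shift by $1$.
\end{proof}

\subsection{The structure constants}
Let $\nu\in O(\la,\mu,\ka)$. Placed on both rows, it orients every diagram in our sequence. We evaluate everything at $\nu$.

\begin{lemma}\label{lem:omega}
We have $\omega(D_0)=(-2)^n\zeta^{-r}\omega_{\la\mu}\omega_{\mu\ka}$. A surgery at $(i,j)$ multiplies $\omega$ by $\phi(h_j)$ if it is raising, and by $\phi(h_j)^{-1}$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{eq:stitch} we have $p(D_0)-p_1-p_2=2n-r$. By \eqref{eq:newcircle} the new circles contribute $\zeta^{2n}$. Since $\zeta^4=-2$, this gives the first claim.

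Perform the surgery along a short arc from the cup to the cap. If these are dotted, let the arc join the two strands through position $j$, and postpone erasing the two dots. Afterwards they are joined by a strand without vertices, and erasing them changes neither components nor labels. The proof of Lemma~\ref{lem:planar} applies to this picture as well. Both before and after the surgery, every strand at the site which has vertices has $h=h_j$.

\emph{Merge or split.} One of the two pictures has components $C'$ and $C''$ joined by a short arc at the site, and the other has a single component $C$ there. Choose the notation so that $C'$ is a circle, and $C''$ is either a line or a circle with a vertex at least as far right as all vertices of $C'$. Then $C''$ lies outside the outer strand of $C'$. So the short arc ends on this strand, and $h_{C'}=h_j$. If $C''$ is a circle, it shares a rightmost vertex with $C$, so $h_C=h_{C''}$. If $C''$ is a line, then $C$ is a line with the same ends. In both cases the picture with two components has exactly one extra factor $\phi(h_j)$.

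\emph{Reconnect.} The surgery changes the way in which lines pair up the rays. By Lemma~\ref{lem:planar} this pairing is determined by $p$. So the two lines are propagating in one picture and non-propagating in the other, and in the former they are the two leftmost propagating lines. The second of them has no dots and ends in an even-numbered ray, so $h=1$ on it. It meets the site, so $h_j=1$. Hence the picture in which the lines propagate has exactly one extra factor $\zeta^2=\phi(h_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
The composite of the lifts sends $f\otimes f'$ to $c\,ff'$, where $c$ is the function on $O(\la,\ka)$ which vanishes outside $O(\la,\mu,\ka)$ and is given there by
\[
c=(-2)^n\prod_{\text{raising }(i,j)}\phi(h_j)^2 .
\]
Let $e$ be $n$ plus the number of raising surgeries. By Lemma~\ref{lem:lift} the composite increases degrees by at most $e$, and it induces the surgery product. In particular $\deg c\leq e$. If $O(\la,\mu,\ka)$ is empty, then the surgery product and the product in $S$ both vanish. So assume that it is not empty.

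Each cup $(i,j)$ of $\un\mu$ undergoes one surgery, and $\omega_{\mu\mu}=\zeta^r\prod_{(i,j)}\phi(h_j)$. Multiplying the equations of Lemma~\ref{lem:omega} gives
\begin{equation}\label{eq:cocycle}
c=\frac{\omega_{\mu\mu}\,\omega_{\la\ka}}{\omega_{\la\mu}\,\omega_{\mu\ka}}=\frac{g_{\la\mu}\,g_{\mu\ka}}{g_{\la\ka}}\qquad\text{on }O(\la,\mu,\ka).
\end{equation}
Now take absolute values. We have $|c|=2^e$. Proposition~\ref{prop:degree} gives $|\omega_{\la\mu}|=2^{k/4-m_{\la\mu}/2}$, and so $|g_{\la\mu}|=2^{m_{\la\mu}/2}$. Therefore
\[
2e=m_{\la\mu}+m_{\mu\ka}-m_{\la\ka}.
\]
Thus $g$ is a frame. Finally $(fg_{\la\mu})(f'g_{\mu\ka})=cff'g_{\la\ka}$ in $S$, and passing to leading terms gives the surgery product.
\end{proof}

Nothing so far has used that the number of $\up$'s is even or that $k\geq4$. So Theorem~\ref{thm:surgery} applies to all the blocks considered in \cite{ES}.

\begin{remark}\label{rem:sign}
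In the arXiv version of \cite{ES}, the gluing map of \S5.5 contributes $X_C$ for a new circle, where we have $-X_C$. The minus sign is forced by associativity. Take $\la=\up\down\down\up$, $\nu=\up\down\up\down$, $\ka=\down\up\up\down$, $\mu=\down\up\down\up$ and
\[
u=\un\la\nu\ov\nu,\qquad v=\un\nu\nu\ov\ka,\qquad w=\un\ka\ka\ov\mu .
\]
Then $uv=\un\la\nu\ov\ka$ by a reconnect, and $vw=\un\nu\nu\ov\mu$ by a merge. The product $u(vw)$ is a split at $(2,3)$, so it equals $X_3-X_2=-X_4$ in $\cM(\un\la\ov\mu)$. In $(uv)w$, stitching creates the circle through $3$ and $4$, and only a merge follows. So this circle must contribute $-X_4$.

With this sign, Definition~\ref{def:product} agrees exactly with the other description of $\D_k$ in \cite[\S5.3]{ES}, as a subquotient of the algebra on $2k$ vertices spanned by closed diagrams, where no rays occur. Indeed, consider the new circles in the proof of Proposition~\ref{prop:degree}. Exactly $\lfloor p/2\rfloor$ of them have $h_C=1$, and the number with $h_C=-1$ depends only on $k$. Since $p\equiv k\pmod 2$, closing changes $\omega_{\la\mu}$ by a factor depending only on $k$, and leaves $g_{\la\mu}$ unchanged. So restricting functions to closures of weights identifies that subquotient with $\gr_gS$.
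\end{remark}

\section{The categories $\Perv_k$ and $\cO_0^\p(\mathfrak{so}(2k))$}

\subsection{The anti-spherical category}\label{sec:quoted}
The Weyl group $W$ of type ${\rm D}_k$ acts on $\mC^k$ and on $R=\mC[x_1,\dots,x_k]$, where $x_i$ now has degree $2$. The simple reflection $s_i$ swaps $x_i$ and $x_{i+1}$ for $1\leq i<k$, and $s_0$ sends $(x_1,x_2)$ to $(-x_2,-x_1)$. Let $I=\{s_1,\dots,s_{k-1}\}$. The map $w\mapsto w^{-1}(1,\dots,1)$ identifies the minimal representatives of $W_I\backslash W$ with $\La$, and their length with $\ell$. We write the action of $W$ on $\La$ on the right.

Let $\ga_s$ be the undotted cup $(i,i+1)$ if $s=s_i$ with $i\geq1$, and the dotted cup $(1,2)$ if $s=s_0$. Then $\nu s\neq\nu$ if and only if $\nu$ orients $\ga_s$, and in that case $s$ reverses both labels on $\ga_s$. Moreover $\nu s<\nu$ if and only if $\nu$ orients $\ga_s$ anticlockwise, that is, if and only if $\ga_s$ is a cup of $\un\nu$.

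The anti-spherical module of the Hecke algebra has a $\mZ[q^{\pm1}]$-basis $[\nu]$, $\nu\in\La$. The Kazhdan--Lusztig generator $b_s$ acts by
\[
[\nu]\,b_s=[\nu s]+q^{\nu_{\ga_s}}[\nu]\quad\text{if }\nu s\neq\nu,\qquad[\nu]\,b_s=0\quad\text{if }\nu s=\nu .
\]
The Kazhdan--Lusztig basis consists of the unique self-dual elements $d_\la=\sum_\nu n_{\nu\la}(q)[\nu]$ with $n_{\nu\la}\in\delta_{\nu\la}+q\mZ[q]$; see \cite[\S2]{LW}.

Let $B_w$, for $w\in W$, be the indecomposable Soergel bimodules over $R$. Thus $B_s=R\otimes_{R^s}R$ up to shift. The \emph{anti-spherical category} $\cN$ is the category of Soergel bimodules modulo the morphisms factoring through sums of shifts of those $B_w$ with $w\notin\La$. Soergel bimodules act on $\cN$ on the right, and $B_s$ acts by a self-adjoint functor. The left action of $R$ factors through $R/(x_i-x_{i+1}\mid 1\le i<k)=\mC[t]$. Let $N_\la$ be the image of $B_\la$. Writing $\Hom$ for morphisms of all degrees, put
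\[
A=\bigoplus_{\la,\mu}A_{\la\mu},\qquad A_{\la\mu}=\Hom_\cN(N_\mu,N_\la).
\]
The right action of $R$ defines central elements $x_i\in A$.

We quote the following general results. The first three are due to Libedinsky and Williamson \cite{LW}: they are Theorem~1.2, the double leaves basis (Theorem~5.3) and the localization theorem of that paper.
\begin{enumerate}[(F1)]
\item The $N_\la$ are, up to shift, the indecomposable objects of $\cN$. The split Grothendieck group of $\cN$ is the anti-spherical module, with $N_\la$ corresponding to $d_\la$ and $B_s$ acting as $b_s$.
\item $A_{\la\mu}$ is a free graded $\mC[t]$-module of graded rank $\sum_\nu n_{\nu\la}(q)n_{\nu\mu}(q)$.
\item After inverting $t$ and adjoining direct summands, $N_\la\cong\bigoplus_\nu K_\nu^{\oplus n_{\nu\la}(1)}$. Here $\End(K_\nu)=\mC[t^{\pm1}]$, there are no nonzero morphisms between different $K_\nu$, and $x_i$ acts on $K_\nu$ from the right by $\nu_it$.
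\item Let $P(w)$ be the projective cover of the simple module $L(w\cdot0)$ in the principal block $\cO_0$. Then $\End(\bigoplus_wP(w))\cong\mC\otimes_R\End(\bigoplus_wB_w)$, with $P(w)$ corresponding to $B_w$ \cite{S90,S92}.
\item $\Perv_k$ is equivalent to $\cO_0^\p$, the Serre subcategory of $\cO_0$ generated by the $L(w\cdot0)$ with $w\in\La$. The endomorphism algebra $E$ of its minimal projective generator admits a Koszul grading \cite[\S3.5 and Theorem~1.1.3]{BGS}.
\end{enumerate}
By (F5), $E$ is the quotient of the algebra in (F4) by the idempotents belonging to the $w\notin\La$. Taking the two quotients in the other order gives
\begin{equation}\label{eq:E}
E\cong A/tA .
\end{equation}

\subsection{Kazhdan--Lusztig combinatorics}

\begin{lemma}\label{lem:KL}
We have $d_\la=\sum_{\nu\in O(\la)}q^{\deg(\un\la\nu)}[\nu]$. If $\la s<\la$, then $d_\la=d_{\la s}b_s$. Otherwise $d_\la b_s$ is zero or equal to a single $d_\ka$.
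\end{lemma}

\begin{proof}
Take the formula as the definition of $d_\la$ for the moment. Let $\la s<\la$, and put $\ga=\ga_s$ and $\mu=\la s=\la^\ga$. By Lemma~\ref{lem:flip}, the $\nu\in O(\mu)$ not killed by $b_s$ form the set $O(\la,\mu)$. This set contains exactly one member of each pair $\{\nu,\nu s\}\subseteq O(\la)$, and for this member
\[
q^{\deg(\un\mu\nu)}[\nu]\,b_s=q^{\deg(\un\la\nu)-\nu_\ga}[\nu s]+q^{\deg(\un\la\nu)}[\nu].
\]
The first exponent on the right is the degree of $\nu s$ in $O(\la)$. So $d_\mu b_s=d_\la$. By induction on $\ell$ the $d_\la$ are self-dual, and hence they are the Kazhdan--Lusztig basis.

Now suppose that $\la s\geq\la$. Then $d_\la b_s$ is self-dual with coefficients in $\mZ[q]$. So it is the sum of the $d_\ka$ weighted by the constant terms of its coefficients. Constant terms occur at $\la s$ if $\la s>\la$, and at those $\la^\ga$ which orient $\ga_s$ anticlockwise, and each equals $1$. If $\la s>\la$, such a cup $\ga$ would have to contain both ends of $\ga_s$. This is impossible, as $\la$ has label $\down$ at the right one. If $\la s=\la$, then $\ga$ must contain one prescribed end of $\ga_s$, so there is at most one such $\ga$.
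\end{proof}

By (F2) and Proposition~\ref{prop:degree}, $A_{\la\mu}$ is zero if $O(\la,\mu)=\emptyset$. Otherwise it has graded rank $q^{m_{\la\mu}}(1+q^2)^c$, where $c$ is the number of circles of $\un\la\ov\mu$. By (F3), $N_\la$ becomes $\bigoplus_{\nu\in O(\la)}K_\nu$ after inverting $t$. Fixing such decompositions gives an isomorphism
\[
A/(t-1)A\cong S,
\]
under which the central element $x_i$ becomes multiplication by the function $x_i$.

\subsection{The isomorphism theorem}

\begin{theorem}\label{thm:hecke}
There is a frame $g$ with $A/tA\cong\gr_gS$, compatibly with the gradings and the idempotents.
\end{theorem}

\begin{proof}
We claim that each $A_{\la\mu}$ is generated as an $(A_{\la\la},A_{\mu\mu})$-bimodule by one homogeneous element $g_{\la\mu}$.

First we draw a consequence, for a pair with $A_{\la\mu}\neq0$. The rings $A_{\la\la}$ and $A_{\mu\mu}$ are non-negatively graded, so $g_{\la\mu}$ has degree $m_{\la\mu}$. Its image generates $S_{\la\mu}$ under pointwise multiplication, so it vanishes nowhere on $O(\la,\mu)$. Hence the homogeneous elements
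\begin{equation}\label{eq:basis}
g_{\la\mu}\prod_{C\in J}x_C,\qquad J\text{ a set of circles of }\un\la\ov\mu,
\end{equation}
are linearly independent over $\mC[t]$. Their span has graded rank $q^{m_{\la\mu}}(1+q^2)^c$, so they are a basis of $A_{\la\mu}$. In particular $g_{\la\mu}$ already generates over $A_{\mu\mu}$ alone.

We prove the claim by induction on $\ell(\mu)$. If $\ell(\mu)=0$, then $A_{\la\mu}$ has rank at most one. Otherwise choose $s$ with $\mu'=\mu s<\mu$. By Lemma~\ref{lem:KL} and (F1) we have $N_\mu\cong N_{\mu'}B_s$. Adjunction gives
\[
A_{\la\mu}\cong\Hom_\cN(N_{\mu'},N_\la B_s).
\]
This is compatible with the actions of $A_{\la\la}$ and $A_{\mu'\mu'}$, and on the left $A_{\mu'\mu'}$ acts through $A_{\mu\mu}$. So it suffices to find one homogeneous generator of the right hand side over these two rings.

If $\la s\geq\la$, then $N_\la B_s$ is zero or some $N_\ka$, and we are done by induction. If $\la s<\la$, then $N_\la\cong N_{\la s}B_s$. The ring $R$ is free over $R^s$ with basis $1,\alpha_s$, where $\alpha_s$ is the simple root. Apply this to the middle factor of $B_sB_s=R\otimes_{R^s}R\otimes_{R^s}R$. We obtain, up to shifts, an isomorphism
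\[
(\iota,\alpha\iota)\colon N_\la\oplus N_\la\longrightarrow N_\la B_s,
\]
where $\iota$ is induced by $f\otimes f'\mapsto f\otimes1\otimes f'$, and $\alpha$ is induced by the endomorphism $\alpha_s$ of $N_\la$. By induction $g_{\la\mu'}$ generates $\Hom_\cN(N_{\mu'},N_\la)$ over $A_{\mu'\mu'}$. So $\iota g_{\la\mu'}$ is the required generator, and the claim is proved.

Expanding $g_{\la\mu}g_{\mu\ka}$ in the basis \eqref{eq:basis} of $A_{\la\ka}$ and setting $t=1$ gives \eqref{eq:frame}. So the images of the $g_{\la\mu}$ form a frame. By \eqref{eq:basis}, $F_dS$ is the image of the part of $A$ of degree at most $d$. Since $A$ is graded and free over $\mC[t]$, the associated graded algebra is $A/tA$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:surgery}, the surgery product is independent of the order and makes $\D_k$ a graded associative algebra of the form $\gr_gS$, with $\un\la\la\ov\la=e_\la$. Theorems~\ref{thm:rigid} and~\ref{thm:hecke} and \eqref{eq:E} then give
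\[
\D_k\cong A/tA\cong E,
\]
compatibly with the idempotents. By Corollary~\ref{cor:gen} there is no need to distinguish left from right modules. Together with (F5) this proves 1.).

The degree zero part of $\D_k$ is spanned by the $e_\la$, and $\D_k$ is generated in degrees $0$ and $1$ by Corollary~\ref{cor:gen}. Hence $\D_k$ is isomorphic, as a graded algebra, to the associated graded algebra of its radical filtration. The same is true of $E$ with its Koszul grading. So the two graded algebras are isomorphic, which proves 2.).

It also follows that the arrows of the quiver correspond to the basis vectors of degree $1$. The vector $\un\la\nu\ov\mu$ has degree $1$ exactly when $\nu=\mu=\la^\ga$ or $\nu=\la=\mu^\ga$ for a cup $\ga$. This is 3.). Finally, $e_\la\D_ke_\mu$ has the basis $\un\la\nu\ov\mu$ with $\nu\in O(\la,\mu)$, which gives 4.).
\end{proof}

\subsection{Type ${\rm B}$}
The inclusion $\mathrm{SO}(2k-1)\subset\mathrm{SO}(2k)$ identifies the Grassmannians of maximal isotropic subspaces of types ${\rm B}_{k-1}$ and ${\rm D}_k$, together with their Schubert stratifications \cite[3.1]{BP}. As observed in \cite{ES}, Theorem~A therefore describes the perverse sheaves in type ${\rm B}_{k-1}$ as well.

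\end{document}
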